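\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ind}{ind}

\title{Symmetry-constrained finite elements for the Bogoliubov-de Gennes
stability analysis of Bose-Einstein condensates: convergence and exact count
of unstable modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present and analyze a finite-element method for the Bogoliubov-de Gennes
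(BdG) spectrum of trapped Gross-Pitaevskii (GP) systems with any number of
components, in two or three dimensions. It adds a few symmetry constraints to
the method of Sadaka, Jolivet, Charalampidis and Danaila. The analysis covers
every stationary state, excited or not, whose zero modes are only those forced
by symmetry. Newton's method converges quadratically with mesh-independent
constants, and elements of degree $p$ approximate semisimple eigenvalues with
error $O(h^{2p})$. On all sufficiently fine meshes the number of unstable
eigenvalues in the whole discrete spectrum is exact, unless modes of opposite
Krein signature collide. An inertia test shows when enough eigenvalues have been
computed. The exact count fails without the constraints: we exhibit a spectrally
stable dark-bright soliton stripe to which the usual P2 discretization assigns a
growth rate of exact order $h^2$, and we compute the leading constant.
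\end{abstract}

\begin{small}
\noindent{\bf Method summary}\\
{\em Nature of problem:} To decide from a finite-element computation whether a
stationary condensate is spectrally stable, although the mesh breaks the
rotational symmetry of the trap and only part of the spectrum is computed.\\
{\em Solution method:} The Newton and BdG matrices are bordered by a few rows
and columns built from the discrete state. Eigenvalues are computed until they
account for the Morse index of the bordered BdG matrix.\\
{\em Restrictions:} Bifurcation points are excluded, and the required mesh size
is not given explicitly. The results are analytical; no computations are reported.
\end{small}

\section{Introduction}

Trapped Bose-Einstein condensates support solitons, vortex lines, vortex rings
and many multi-component bound states \cite{PS,KFC}. Most of them are excited
states, and whether they can be observed depends on their stability. This is
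usually examined in two steps. One first solves the stationary GP equation, and
then looks for non-real eigenvalues of its linearization, the BdG problem.

Public BdG codes include FACt \cite{FACt} and the sequential finite-element
toolbox of \cite{SKHD}. Sadaka, Jolivet, Charalampidis and Danaila \cite{SJCD}
developed a parallel toolbox that reaches three-dimensional excited states with
one or two components. It combines P2 elements, Newton's method and a
shift-and-invert computation of a prescribed number of eigenvalues, and it is
validated by comparison with published spectra. For ground states, whose
spectrum is real, Fourier methods are available \cite{TXZZ}, and recent ones
exploit the structure of the generalized null space \cite{LLXZ,XZ}.
Finite-element error estimates are known for the ground states themselves,
without rotation \cite{CCM} and with rotation \cite{HY,HPP}. The degeneracy
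caused by rotational symmetry is studied for minimization algorithms in
\cite{FHT}. We are not aware of a convergence theorem for the finite-element BdG
spectrum of excited states that accounts for the error in the state and for the
loss of symmetry on the mesh.

The loss of symmetry matters. In an isotropic trap, a stripe or a vortex line
belongs to a continuous family of rotated copies, whereas a mesh has preferred
directions. Indeed, a dark soliton is reported in \cite{SJCD} to turn when the
mesh is adapted. The same effect splits the zero eigenvalues, and it can move
them off the real axis.

Starting from the method of \cite{SJCD}, we obtain the following results for any
number of components and any polynomial degree.
\begin{itemize}
\item A bordered Newton method converges at any prescribed orientation of the
state, with mesh-independent constants (Theorem~\ref{th:newton}).
\item A bordered BdG problem converges at the rate $h^{2p}$ and gives the exact
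number of unstable modes, away from Krein collisions. This is our main result
(Theorem~\ref{th:main}).
\item The unconstrained BdG problem of \cite{SJCD} approximates the nonzero
eigenvalues at the same rate, but it has further eigenvalues of size $O(h^p)$
(Theorem~\ref{th:plain}). For $p=2$ this bound is attained, and a stable state
is declared unstable on arbitrarily fine meshes (Theorem~\ref{th:false}).
\end{itemize}

Several tools are borrowed. Phase conditions along a group orbit are standard
\cite{BT}, and our treatment of the stationary problem is in the spirit of
\cite{BRR}. The eigenvalue estimate adapts Osborn's argument \cite{Os}. Removing
symmetry modes by projection is familiar from the random phase approximation
\cite{RS} and from stability theory \cite{GSS}. The stopping test is the
Hamiltonian-Krein count \cite{KKS,CP}, which Koll\'ar and Pego \cite{KP} used to
check that no unstable mode of a symmetric vortex had been missed. The effect of
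symmetry-breaking perturbations on Hamiltonian equilibria is studied in
\cite{Ka,FM}. Our contribution is to show that constraints built from the
\emph{discrete} state, on an arbitrary shape-regular mesh, retain the doubled
convergence rate and the exact count, and to quantify the failure of the
unconstrained method.

Section~\ref{s:model} introduces the model and its zero modes.
Sections~\ref{s:gp} and~\ref{s:bdg} treat the discrete GP and BdG problems.
Section~\ref{s:test} works out a test case analytically. The algorithm and its
cost are described in Sec.~\ref{s:alg}, and Sec.~\ref{s:end} concludes.

\section{The Gross-Pitaevskii system and its Bogoliubov-de Gennes spectrum}
\label{s:model}

\subsection{The $n$-component equations}

Let $d\in\{2,3\}$, let $V$ be a positive definite quadratic form on $\R^d$, and
let $(\beta_{jl})$ be a real symmetric $n\times n$ matrix. The GP system is
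\begin{equation}
\ii\,\partial_t\psi_j=\cH\psi_j+\sum_{l}\beta_{jl}|\psi_l|^2\psi_j,
\qquad \cH=-\tfrac12\nabla^2+V .
\end{equation}
We pose it on $\R^d$, so that truncating the domain is part of the
discretization error. We identify $\C^n$ with $\R^{2n}$ and write $J$ for the
real matrix of multiplication by $-\ii$. The $L^2$ product and norm are
$(\cdot,\cdot)$ and $\|\cdot\|_0$. The energy space
$X=\{u\in H^1(\R^d;\R^{2n}):|x|u\in L^2\}$ carries the product and norm
\[
a(u,v)=\tfrac12(\nabla u,\nabla v)+(Vu,v),\qquad \|u\|^2=a(u,u).
\]
It is compactly embedded in $L^2\cap L^4$, whose norm we denote by $|\cdot|_*$.

For fixed chemical potentials, $\psi_j=\phi_je^{-\ii\mu_jt}$ is a solution when
$\phi$ is a critical point of
\[
S(u)=\tfrac12a(u,u)+\int F(u),\qquad
F(u)=-\tfrac12\sum_j\mu_j|u_j|^2+\tfrac14\sum_{j,l}\beta_{jl}|u_j|^2|u_l|^2 .
\]
The functional $\int F$ is a continuous polynomial on $L^2\cap L^4$. Its Taylor
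remainders are therefore controlled by $|\cdot|_*$. With $W(u)=F''(u)$, set
\[
\ell_u(v,w)=a(v,w)+(W(u)v,w),\qquad \ell=\ell_\phi,\qquad L=\cH+W(\phi).
\]
The linearized equation is $\partial_tv=JLv$. In eigenvalue problems all spaces
are complexified and all symmetric forms are extended as Hermitian forms. With
$\Sigma=\ii J$ and $\sigma(v,w)=(\Sigma v,w)$, solutions $e^{-\ii\omega t}v$
satisfy the BdG equation
\begin{equation}\label{e:bdg}
\cA v=\omega v,\quad \cA=\Sigma L,\qquad\text{that is,}\qquad
\ell(v,w)=\omega\,\sigma(v,w)\quad\forall w\in X .
\end{equation}
In the usual amplitudes $v=(A,B)$ one has $\Sigma=\mathrm{diag}(1,-1)$. The
operator $\cA$ is a bounded perturbation of the self-adjoint operator
$\Sigma\cH$ and has compact resolvent. Its spectrum is symmetric about both axes.

An eigenvalue is \emph{unstable} if $\operatorname{Im}\omega>0$. Its \emph{root
subspace} is the space of its generalized eigenvectors, and its \emph{ascent} is
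the size of its largest Jordan block. A real eigenvalue $\omega\ne0$ is
\emph{definite} if $\ell$ is definite on its root subspace. It is then
semisimple, and the sign $K$ of $\ell(v,v)=\omega\sigma(v,v)$ is its Krein
signature. Simple real eigenvalues are definite; definiteness fails where modes
of opposite signature collide.

Let $\cE$ be the space of smooth functions whose derivatives of every order
decay faster than any exponential.

\begin{lemma}\label{l:decay}
Stationary states belong to $\cE$. If $v\in X$ and $(\cH+M)v=f\in\cE$, where the
matrix function $M$ and all its derivatives are bounded, then $v\in\cE$. In
particular, all root vectors of $\cA$ belong to $\cE$.
\end{lemma}

\begin{proof}
Testing with $e^{2g}v$, where $g=b\min(|x|,t)$, gives
\[
\int\big(V-\tfrac12b^2-\|M\|_\infty\big)e^{2g}|v|^2\le\|e^gf\|_0\|e^gv\|_0 .
\]
Since $V\to\infty$, letting $t\to\infty$ shows that $e^{b|x|}v\in L^2$ for every
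$b$. Interior elliptic estimates on unit balls, with constants growing
polynomially in $|x|$, give the same decay for all derivatives. A stationary
state lies in $L^6$, so $\cH\phi\in L^2$ and $\phi\in H^2\subset L^\infty$. It
thus solves such an equation with $f=0$ and bounded $M$, and the same argument
applies, with a bootstrap for the derivatives.
\end{proof}

\subsection{Symmetries and zero modes}

Let $G$ be the compact group generated by the $n$ phase shifts and by the
rotations that preserve $V$. It commutes with $J$ and preserves $a$, the $L^2$
product and $S$. Each element $\xi$ of its Lie algebra $\mathfrak g$ maps $\cE$
to itself. The form $(\xi u,v)$ is skew and bounded on $X\times X$, because
$\int|x|\,|\nabla u|\,|v|\le C\|u\|\|v\|$. Define
\[
Z=\mathfrak g\phi\subset\ker L,\qquad Y_0=\{v\in X:v\perp JZ\},\qquad
Z_0=Z\cap Y_0,
\]
and put $m=\dim Z$ and $m_0=\dim Z_0$. The symbol $\perp$ always refers to $L^2$.

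These integers are fixed by the symmetry of the state. The form
$(J\xi\phi,\eta\phi)$ is proportional to the angular momentum along
$[\xi,\eta]$. Hence $m_0=m$, except in an isotropic 3D trap with nonzero angular
momentum, where $m_0=m-2$. For one component in an isotropic trap, $(m,m_0)$ is
$(1,1)$ for the ground state, $(2,2)$ for the 2D dark soliton and $(3,1)$ for
the straight 3D vortex line.

A \emph{frame} is a list $\xi_1,\dots,\xi_m\in\mathfrak g$ such that the
$z_j=\xi_j\phi$ form a basis of $Z$ and no nonzero element of $Z_0$ is
orthogonal to $z_1,\dots,z_{m_0}$. These conditions are open, so a frame need
only be known roughly. The space
\[
Y=\{v\in Y_0:v\perp z_1,\dots,z_{m_0}\}
\]
is defined by $m+m_0$ independent constraints, and $Y_0=Y\oplus Z_0$.

We call $\phi$ \emph{regular} if
\begin{itemize}
\item[(R1)] $\ker L=Z$;
\item[(R2)] the form $D(z,z')=(L^{-1}Jz,Jz')$ is nondegenerate on $Z_0$.
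\end{itemize}
The form $D$ is well defined because $JZ_0\perp Z$. Condition (R1) is the
Morse-Bott condition. For a one-component ground state, (R2) says that the atom
number has nonzero derivative with respect to $\mu$. \emph{From now on $\phi$ is
regular.} We write $\ind$ for the Morse index of a form and set
$\kappa=\ind(\ell|_Y)<\infty$.

\begin{lemma}\label{l:reduce}
The form $\ell$ is nondegenerate on $Y$. The problem
\begin{equation}\label{e:red}
v\in Y,\qquad \ell(v,w)=\omega\,\sigma(v,w)\quad\forall w\in Y
\end{equation}
has exactly the nonzero eigenvalues of $\cA$, with the same Jordan structure and
the same form $\ell$ on root subspaces. Its root vectors differ from those of
$\cA$ by elements of $Z_0$. The zero eigenvalue of $\cA$ has multiplicity
$m+m_0$ and ascent at most two.
\end{lemma}

\begin{proof}
The range of $\cA$ is orthogonal to $JZ$, and $\ell$ and $\sigma$ vanish on
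$Z_0\times Y_0$. Let $v,f\in Y$. The identity $\ell(v,w)=\sigma(\omega v+f,w)$
holds for all $w\in Y$ if and only if it holds for all $w\in Y_0$. This means
that $\cA v-\omega v-f\in Z$. Since this vector is orthogonal to $JZ$, the
condition is
\begin{equation}\label{e:quot}
\cA v-\omega v-f\in Z_0 .
\end{equation}
So \eqref{e:red} is the eigenvalue problem of $\cA$ on $Y_0/Z_0$. For
$\omega\neq0$, the root subspace of $\cA$ lies in $Y_0$ and meets $Z_0$
trivially. It maps onto the root subspace of the quotient, because
$(\cA-\omega)^jv=z\in Z_0$ implies $(\cA-\omega)^j(v-(-\omega)^{-j}z)=0$.

Suppose that $v\in Y$ and $\cA v=z\in Z_0$. Then $v\in\ii L^{-1}Jz+Z$ by (R1),
and $v\perp JZ_0$ gives $D(z,\cdot)=0$. Hence $z=0$ by (R2), and
$v\in Z\cap Y=\{0\}$. Thus $\ell|_Y$ is nondegenerate, and zero is not an
eigenvalue of the quotient. Consequently, $\cA$ maps its generalized kernel into
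$Z_0$. The map is onto by the Fredholm alternative, and its kernel is $Z$.
\end{proof}

\subsection{Location of the unstable modes}

Set $R_*=\sqrt2\,\|W(\phi)\|_\infty$, using the spectral norm of matrices.

\begin{lemma}\label{l:radius}
If $\omega\ne0$ has an eigenvector with $\ell(v,v)\le0$, then $|\omega|\le R_*$.
This applies to every non-real eigenvalue. For $R>R_*$, the form $\ell$ has
index $\kappa$ on the sum of the root subspaces of \eqref{e:red} with
$|\omega|<R$.
\end{lemma}

\begin{proof}
For non-real $\omega$, the identity $\ell(v,v)=\omega\sigma(v,v)$ forces both
sides to vanish. By symmetry, assume $\operatorname{Re}\omega\ge0$. In all cases
$\sigma(v,v)\le0$, so $v_-=\frac12(1-\Sigma)v$ satisfies
$\|v\|_0\le\sqrt2\|v_-\|_0$. Testing \eqref{e:bdg} with $v_-$ gives
\[
\|v_-\|^2+\omega\|v_-\|_0^2=-(W(\phi)v,v_-).
\]
The left side has modulus at least $|\omega|\|v_-\|_0^2$, and the right side at
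most $R_*\|v_-\|_0^2$.

Define $\cT$ on $Y$ by $\ell(\cT v,w)=\sigma(v,w)$ for all $w\in Y$. It is
compact and $\ell$-self-adjoint, it is injective by \eqref{e:quot}, and its
eigenvalues are the numbers $1/\omega$. We use Pontryagin's theorem \cite{Po}:
a bounded self-adjoint operator in a Pontryagin space with $\kappa$ negative
squares has a $\kappa$-dimensional invariant subspace on which the form is
nonpositive. By the first part, this subspace lies in the sum of the root
subspaces with $|\omega|<R$. The form $\ell$ is nondegenerate on that sum, since
the set of eigenvalues is closed under conjugation. Its index there is therefore
at least $\kappa$, and it cannot be larger.
\end{proof}

\section{Computing the stationary states}\label{s:gp}

\subsection{Finite-element spaces}

Fix a degree $p\ge1$, a number $c_0>0$ and a shape-regularity bound. We consider
all conforming simplicial meshes that obey this bound, have elements of diameter
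at most $h$, and cover a polyhedral domain containing the ball
$|x|\le c_0\log(1/h)$. They need not be quasi-uniform or symmetric. Let
$X_h\subset X$ consist of the continuous piecewise polynomials of degree $p$
that vanish on the boundary, extended by zero. All integrals are evaluated
exactly; their integrands are piecewise polynomials.

Let $\Pi$ be the $a$-orthogonal projection onto $X_h$, and write
$u^\perp=u-\Pi u$. Cutting off and interpolating gives
\begin{equation}\label{e:approx}
\|u^\perp\|\le C_uh^p\qquad(u\in\cE).
\end{equation}
Thus $\Pi\to I$ strongly, and the compact embedding gives
\begin{equation}\label{e:AN}
|u^\perp|_*\le\eta_h\|u^\perp\|\qquad(u\in X),\qquad\eta_h\to0 .
\end{equation}
These statements, and all estimates below, are uniform over the class of meshes.
The class is invariant under rotations, so the estimates are also uniform along
the orbit $G\phi$.

For $u\in X$ and $c=(c_1,\dots,c_k)\in(X')^k$, define a self-adjoint operator on
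$\mathbf X=X\times\R^k$, with its product $\langle\cdot,\cdot\rangle$, by
\[
\langle\bA(u,c)(v,\tau),(w,\tau')\rangle
=\ell_u(v,w)+\tau\cdot c(w)+\tau'\cdot c(v).
\]
Functions are identified with functionals through the $L^2$ product. We have
$\bA=I+\bK$, where $\bK$ is compact and locally Lipschitz in $(u,c)$. As usual
for bordered forms, $\bA$ is invertible if and only if the $c_j$ are independent
and $\ell_u$ is nondegenerate on $\ker c$. In that case
\begin{equation}\label{e:inertia}
\ind\bA=k+\ind(\ell_u|_{\ker c}).
\end{equation}
Extend $\Pi$ by the identity on $\R^k$ and set $\bA_h=I+\Pi\bK\Pi$. This is the
Galerkin operator on $X_h\times\R^k$, and the identity on its orthogonal
complement.

\begin{lemma}\label{l:stab}
Let $\bA(u,c)$ be invertible. For small $h$ and $(u',c')$ in a fixed
neighborhood of $(u,c)$, the operator $\bA_h(u',c')$ has a uniformly bounded
inverse and the same index as $\bA(u,c)$.
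\end{lemma}

\begin{proof}
Since $\bK$ is compact, $\Pi\bK\Pi\to\bK$ in norm. Hence
$\|\bA_h(u',c')-\bA(u,c)\|$ is small, and the segment joining the two operators
consists of invertible operators.
\end{proof}

\subsection{A bordered Newton method}

Fix a frame and an initial guess $u^*\in X_h$, for instance the previous
solution in a continuation. We seek $(\phi_h,\tau)\in X_h\times\R^m$ such that
\begin{equation}\label{e:newton}
S'(\phi_h)v+\sum_{j=1}^m\tau_j(\xi_ju^*,v)=0\quad\forall v\in X_h,
\qquad(\xi_ju^*,\phi_h)=0\quad(j\le m).
\end{equation}
The constraints tie the phases and the orientation to those of $u^*$.

\begin{theorem}\label{th:newton}
There are $\delta,h_0,C>0$ such that the following holds if $h<h_0$ and
$\|u^*-\phi\|\le\delta$. Newton's method for \eqref{e:newton}, started at
$(u^*,0)$, converges quadratically with constants independent of $h$. Its limit
is the only solution in a ball of fixed radius about $(u^*,0)$, and
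\[
\operatorname{dist}_X(\phi_h,G\phi)\le Ch^p,\qquad|\tau|\le Ch^{2p}.
\]
\end{theorem}

\begin{proof}
The Jacobian at $(u,\tau)$ is the Galerkin operator of $\bA(u,(\xi_ju^*)_j)$. By
(R1), $\bA(\phi,(z_j)_j)$ is invertible. By Lemma~\ref{l:stab}, the Jacobian has
a uniformly bounded inverse on a fixed ball, where it is also uniformly
Lipschitz. The initial residual is $O(\delta)$, since $(\xi_ju^*,u^*)=0$. The
Newton-Kantorovich theorem gives convergence and local uniqueness. On a small
enough fixed ball, the distance to the solution is bounded by a constant times
the residual.

Let $\tilde\phi\in G\phi$ be closest to $u^*$ in $L^2$. The $X$ and $L^2$
distances are equivalent on the compact manifold $G\phi$, so
$\|\tilde\phi-\phi\|\le C\delta$. Minimality gives
$(\xi u^*,\tilde\phi)=-(u^*,\xi\tilde\phi)=0$ for all $\xi\in\mathfrak g$. The
residual of $(\Pi\tilde\phi,0)$ is thus $O(h^p)$, and $e=\phi_h-\tilde\phi$
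satisfies $\|e\|\le Ch^p$. For $z=\xi_l\tilde\phi$ we have
$\ell_{\tilde\phi}(e,z)=0$, whence
\[
S'(\phi_h)\Pi z=-\ell_{\tilde\phi}(e,z^\perp)+O(\|e\|^2)=O(h^{2p}).
\]
The matrix $(\xi_ju^*,\Pi\xi_l\tilde\phi)$ is close to the Gram matrix of the
$z_j$. The first equation in \eqref{e:newton} now gives $|\tau|\le Ch^{2p}$.
\end{proof}

\subsection{Accuracy of the discrete states}

With $\delta$ small and $C_1$ fixed, we call $\phi_h\in X_h$ a \emph{discrete
state} if
\begin{equation}\label{e:state}
\|\phi_h-\phi\|\le\delta,\qquad
|S'(\phi_h)v|\le C_1h^{2p}\|v\|\quad\forall v\in X_h .
\end{equation}
Theorem~\ref{th:newton} produces discrete states, provided that $u^*$ is close
enough to $\phi$. Exact solutions of the unconstrained Galerkin equations near
$\phi$, as sought in \cite{SJCD}, are discrete states too.

If $g\phi$ is the point of the orbit closest to $\phi_h$ in $L^2$, then
$\phi_h-g\phi\perp\mathfrak g(g\phi)$. We may take $g$ near the identity.
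Applying $g^{-1}$ to the state and to the mesh, we may therefore assume that
\begin{equation}\label{e:align}
e=\phi_h-\phi\perp Z,\qquad\|e\|\le C\delta .
\end{equation}
This replaces the frame by the nearby frame $(g^{-1}\xi_jg)$. Our estimates are
uniform over a compact set of frames: the operators depend continuously on the
frame, and the functions to be approximated stay in fixed finite-dimensional
subspaces of $\cE$. We assume \eqref{e:align} from now on.

\begin{lemma}\label{l:state}
A discrete state satisfies
\[
\|e\|\le Ch^p,\qquad|e|_*=o(h^p),\qquad|(f,e)|\le C_fh^{2p}\quad(f\in\cE).
\]
\end{lemma}

\begin{proof}
Put $y=\phi_h-\Pi\phi$. For $v\in X_h$,
\[
S'(\Pi\phi)v=\big(F'(\Pi\phi)-F'(\phi),v\big)=O(\eta_hh^p)\|v\|,\qquad
(z_j,y)=(z_j,\phi^\perp)=O(\eta_hh^p).
\]
Also $S'(\phi_h)v-S'(\Pi\phi)v=\bar\ell(y,v)$, where the averaged Hessian
$\bar\ell$ is within $C(\delta+h^p)$ of $\ell$. Lemma~\ref{l:stab}, with the
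constraints $z_j$, gives $\|y\|\le C(\eta_hh^p+h^{2p})$. The first two claims
follow from \eqref{e:approx} and \eqref{e:AN}.

For the third, we may assume $f\perp Z$, since $e\perp Z$. Then $f=Lw$ with
$w\in\cE$, and
\[
(f,e)=\ell(e,w^\perp)+\ell(e,\Pi w)
=\ell(e,w^\perp)+S'(\phi_h)\Pi w+O(|e|_*^2)=O(h^{2p}).\qedhere
\]
\end{proof}

\section{Solving the constrained BdG problem}\label{s:bdg}

\subsection{Formulation and main result}

Let $k=m+m_0$, and define
\[
c(u)=(J\xi_1u,\dots,J\xi_mu,\ \xi_1u,\dots,\xi_{m_0}u),\qquad
Y_h=\{v\in X_h:v\perp c(\phi_h)\}.
\]
With $\ell_h=\ell_{\phi_h}$, the constrained discrete problem is
\begin{equation}\label{e:disc}
v\in Y_h,\qquad\ell_h(v,w)=\omega_h\,\sigma(v,w)\quad\forall w\in Y_h .
\end{equation}
In matrix form it is the Hermitian pencil
\begin{equation}\label{e:matrix}
\begin{pmatrix}\mathsf L&\mathsf C\\\mathsf C^*&0\end{pmatrix}
\begin{pmatrix}v\\\tau\end{pmatrix}
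=\omega_h\begin{pmatrix}\mathsf S&0\\0&0\end{pmatrix}
\begin{pmatrix}v\\\tau\end{pmatrix}.
\end{equation}
Here $\mathsf L$ and $\mathsf S$ are the matrices of $\ell_h$ and $\sigma$ on
$X_h$, and the $k$ columns of $\mathsf C$ represent $c(\phi_h)$. Eigenvalues are
always finite ones, counted with algebraic multiplicity.

\begin{theorem}\label{th:main}
Let $\phi$ be regular, and let $R>R_*$ be such that $\cA$ has no eigenvalue of
modulus $R$. There are $\delta,h_0,C>0$ such that, for every mesh with $h<h_0$
and every discrete state $\phi_h$, the following statements hold.
\begin{itemize}
\item[(a)] The eigenvalues of \eqref{e:disc} with $|\omega_h|<R$ are in
one-to-one correspondence with the eigenvalues of $\cA$ with $0<|\omega|<R$. If
$\omega$ has multiplicity $r$ and ascent $\alpha$, its approximations satisfy
\[
|\omega_{h,j}-\omega|\le Ch^{2p/\alpha},\qquad
\Big|\frac1r\sum_{j=1}^r\omega_{h,j}-\omega\Big|\le Ch^{2p}.
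\]
\item[(b)] All other eigenvalues of \eqref{e:disc} are real and definite, with
$K=+1$.
\item[(c)] The approximations of a definite real eigenvalue are real and have
the same signature.
\item[(d)] If all real eigenvalues with $0<|\omega|\le R_*$ are definite, then
\eqref{e:disc} has exactly as many unstable eigenvalues as $\cA$. In particular,
its spectrum is real if and only if $\phi$ is spectrally stable.
\end{itemize}
\end{theorem}

\subsection{Consistency and perturbation estimates}

Write $\bA=\bA(\phi,c(\phi))$ and $\bA_h=\bA_h(\phi_h,c(\phi_h))$. Both are
invertible, by Lemmas~\ref{l:reduce} and~\ref{l:stab}. Define the compact
self-adjoint operator $\bB$ by
$\langle\bB(v,\tau),(w,\tau')\rangle=\sigma(v,w)$, and set
\[
\bB_h=\Pi\bB\Pi,\qquad T=\bA^{-1}\bB,\qquad T_h=\bA_h^{-1}\bB_h .
\]
The range of $T$ lies in $Y\times\C^k$, and $T(v,\tau)$ does not depend on
$\tau$. Hence the nonzero eigenvalues of $T$ are the reciprocals of those of
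\eqref{e:red}. The map $(v,\tau)\mapsto v$ identifies the root subspaces and
takes the form of $\bA$ to $\ell$. The same holds for $T_h$ and \eqref{e:disc}.
By Lemmas~\ref{l:decay} and~\ref{l:reduce}, these root subspaces of $T$ lie in
$\mathbf E=\cE\times\C^k$.

\begin{lemma}\label{l:cons}
Let $\Delta$ be $\Delta_A=\bA_h-\bA$ or $\Delta_B=\bB_h-\bB$. Then
$\|\Delta\|\to0$, and
\[
\|\Delta x\|\le C_xh^p,\qquad|\langle\Delta x,y\rangle|\le C_{x,y}h^{2p}
\qquad(x,y\in\mathbf E).
\]
\end{lemma}

\begin{proof}
Let $\bK=\bA-I$, so that
$\bK(v,\tau)=\big(\cH^{-1}(W(\phi)v+\tau\cdot c(\phi)),\,(v,c(\phi))-\tau\big)$.
It maps $\mathbf E$ to itself, by Lemma~\ref{l:decay}. We have
\begin{align*}
(\Pi\bK\Pi-\bK)x&=-(\bK x)^\perp-\Pi\bK x^\perp,\\
\langle(\Pi\bK\Pi-\bK)x,y\rangle&=-\langle(\bK x)^\perp,y^\perp\rangle
-\langle x^\perp,(\bK y)^\perp\rangle+\langle\bK x^\perp,y^\perp\rangle .
\end{align*}
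So $\Pi\bK\Pi-\bK$ has the required properties, by compactness and
\eqref{e:approx}. The same argument treats $\Delta_B$.

The rest of $\Delta_A$ is $\Pi\bK'\Pi$, where
$\bK'=\bA(\phi_h,c(\phi_h))-\bA$ has norm $O(h^p)$. Thus
$\langle\bK'\Pi x,\Pi y\rangle=\langle\bK'x,y\rangle+O(h^{2p})$. For
$x=(v,\tau)$ and $y=(w,\tau')$, the number $\langle\bK'x,y\rangle$ is a sum of
\[
\big((W(\phi+e)-W(\phi))v,w\big)=\int F'''(\phi)[e,v,w]+O(\|e\|^2)
\]
and of multiples of $(\xi_je,w)=-(e,\xi_jw)$, $(J\xi_je,w)=(e,\xi_jJw)$ and the
analogous terms with $v$. Each term linear in $e$ has the form $(f,e)$ with
$f\in\cE$. It is $O(h^{2p})$ by Lemma~\ref{l:state}.
\end{proof}

The last step is the key point. A rotational constraint contains first
derivatives of $\phi_h$, whose error is only bounded by $Ch^p$. Skew-symmetry
moves these derivatives onto the smooth eigenfunction, which restores the order
$2p$.

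\begin{lemma}\label{l:pert}
Let $P$ be the Riesz projection of $T$ for a finite set of nonzero eigenvalues
that is closed under conjugation. Let $P_h$ be the corresponding projection of
$T_h$, and let $\cM,\cM_h$ be their ranges. For small $h$ there is an
isomorphism $U:\cM\to\cM_h$ such that
\[
\|U-I\|\le Ch^p,\qquad\big\|U^{-1}T_hU-T|_\cM\big\|\le Ch^{2p}.
\]
\end{lemma}

\begin{proof}
We have $T_h-T=\bA_h^{-1}(\Delta_B-\Delta_AT)$. So $T_h\to T$ and $P_h\to P$ in
norm, and $\|(T_h-T)P\|\le Ch^p$ by Lemma~\ref{l:cons}. For $x\in\mathbf X$ and
$y\in\cM$, put $\varrho=(\Delta_B-\Delta_AT)x$. Then
\[
\langle(T_h-T)x,\bA y\rangle=\langle x,\Delta_By\rangle
-\langle Tx,\Delta_Ay\rangle-\langle\bA_h^{-1}\varrho,\Delta_Ay\rangle .
\]
For unit vectors this is $O(h^p)$, and it is $O(h^{2p})$ if also $x\in\cM$. The
projection $P$ is self-adjoint for the form of $\bA$, which is therefore
nondegenerate on $\cM$. Hence $\|Px'\|$ is bounded by a constant times the
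supremum of $|\langle x',\bA y\rangle|$ over unit vectors $y\in\cM$. This gives
\[
\|P(T_h-T)\|\le Ch^p,\qquad\|P(T_h-T)P\|\le Ch^{2p}.
\]
Next,
\[
(P_h-P)P=\frac1{2\pi\ii}\oint(\lambda-T_h)^{-1}(T_h-T)(\lambda-T)^{-1}P\,
d\lambda=O(h^p).
\]
Set $U=P_h(PP_h|_\cM)^{-1}$. Then $PU=I$ on $\cM$, $U-I=O(h^p)$, and
\[
U^{-1}T_hU=PT_hU=T|_\cM+P(T_h-T)P+P(T_h-T)(U-I).\qedhere
\]
\end{proof}

\subsection{The stopping test and the proof of the main result}

The following test is valid on any mesh for which $\bA_h$ is invertible. By
\eqref{e:inertia}, the integer $\kappa_h=\ind(\ell_h|_{Y_h})$ is the number of
negative eigenvalues of the left-hand matrix in \eqref{e:matrix}, minus $k$. It
can be read from an $LDL^*$ factorization.

\begin{lemma}\label{l:stop}
Suppose that a set of eigenvalues of \eqref{e:disc} is closed under conjugation,
and that $\ell_h$ has index $\kappa_h$ on the sum of their root subspaces. Then
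all other eigenvalues are real and definite, with $K=+1$.
\end{lemma}

\begin{proof}
The analogue of $\cT$ on $Y_h$ is $\ell_h$-self-adjoint. The complementary
spectral subspace is therefore the $\ell_h$-orthogonal complement of the given
one. The indices add, so $\ell_h$ is positive definite on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{l:pert} to the eigenvalues of $T$ of modulus greater than
$1/R$. Since $T_h\to T$ in norm, $\cM_h$ is the spectral subspace of $T_h$ for
the same region. The eigenvalues of \eqref{e:disc} with $|\omega_h|<R$ are thus
those of a matrix of fixed size, equal to $(T|_\cM)^{-1}+O(h^{2p})$. A matrix
perturbation of size $\epsilon$ moves an eigenvalue of ascent $\alpha$ by
$O(\epsilon^{1/\alpha})$, and the mean of its cluster by $O(\epsilon)$. This
proves (a).

Lemma~\ref{l:stab} and \eqref{e:inertia} give $\kappa_h=\kappa$. By
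Lemma~\ref{l:radius}, the form of $\bA$ is nondegenerate with index $\kappa$ on
$\cM$. Since $U\to I$ and $\bA_h\to\bA$, the form of $\bA_h$ has index $\kappa$
on $\cM_h$. Lemma~\ref{l:stop} proves (b).

For a definite eigenvalue, Lemma~\ref{l:pert} shows in the same way that
$\ell_h$ is definite, with the same sign, on the spectral subspace of its
cluster. A self-adjoint operator for a definite form has real eigenvalues. This
proves (c).

Eigenvalues with $|\omega|>R_*$ are real and definite, by Lemma~\ref{l:radius}.
Under the hypothesis of (d), parts (b) and (c) show that every non-real discrete
eigenvalue approximates a non-real exact one. By (a), such approximations lie in
the same open half-plane as their limits. This proves (d).
\end{proof}

\subsection{The unconstrained problem}

The problem solved in \cite{SKHD,SJCD} is
\begin{equation}\label{e:plain}
v\in X_h,\qquad\ell_h(v,w)=\omega_h\,\sigma(v,w)\quad\forall w\in X_h .
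\end{equation}

\begin{theorem}\label{th:plain}
Under the assumptions of Theorem~\ref{th:main}, problem \eqref{e:plain} has
exactly $m+m_0$ eigenvalues tending to zero, and they are $O(h^p)$. Its other
eigenvalues with $|\omega_h|<R$ satisfy statement (a).
\end{theorem}

\begin{proof}
Take no constraints, and choose a real $\omega_0$ outside the spectrum of $\cA$.
Lemmas~\ref{l:cons} and~\ref{l:pert} hold, with the same proofs, when $\bA$ and
$\bA_h$ are replaced by $\bA-\omega_0\bB$ and $\bA_h-\omega_0\bB_h$. The
eigenvalues of $T$ become $1/(\omega-\omega_0)$. Argue as for (a), now including
$\omega=0$. By Lemma~\ref{l:reduce}, it has multiplicity $m+m_0$ and ascent at
most two.
\end{proof}

Asymptotically, one could therefore also discard the $m+m_0$ smallest
eigenvalues of \eqref{e:plain}. The constrained problem removes them before the
computation. It also needs no shift, and it provides the index $\kappa_h$.

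\section{Analytical test case: the two-component dark-bright stripe}\label{s:test}

We take $d=n=2$, $V=\frac12(x^2+y^2)$, and positive coefficients with
$\beta_{12}^2\ne3\beta_{11}\beta_{22}$. This includes the values
$(\beta_{11},\beta_{22},\beta_{12})=(1.03,0.97,1)$ of the dark-bright test in
\cite{SJCD}, after scaling the trap frequency to one. A window of stability was
observed numerically for that state \cite{CBFK,SJCD}. We work near the linear
limit of \emph{both} components, where stability can be proved by the kind of
expansion used in \cite{KKC}.

\subsection{The exact spectrum}

Let $\psi_0=\pi^{-1/2}e^{-(x^2+y^2)/2}$, $\psi_x=\sqrt2\,x\psi_0$ and
$\psi_y=\sqrt2\,y\psi_0$. Level $j$ denotes the eigenspace of $\cH$ with
eigenvalue $j+1$.

\begin{proposition}\label{p:stripe}
Fix a sufficiently small $t>0$. For all sufficiently small $\varepsilon>0$ there
is a real stationary state
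\[
\phi=\varepsilon(\psi_0,t\psi_x)+O(\varepsilon^3)\quad\text{in }H^4,\qquad
(\mu_1,\mu_2)=(1,2)+O(\varepsilon^2),
\]
with the parities of its leading term. It is regular, with $m=m_0=3$, and all
its nonzero BdG eigenvalues are real and definite. Its rotational zero mode $z$
satisfies
\begin{equation}\label{e:mass}
D(z,z)=-\frac{4\pi}{\beta_{22}}+O(\varepsilon^2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} In the stated parity classes, the kernels of $\cH-1$ and
$\cH-2$ are spanned by $\psi_0$ and $\psi_x$. Write
$\phi=\varepsilon(\psi_0+w_1,t\psi_x+w_2)$, with $w_j$ orthogonal to these
kernels, and divide the equations by $\varepsilon$. The implicit function
theorem in the algebra $\operatorname{Dom}(\cH^2)\subset H^4$ gives $w_j$ and
$\mu_j$ as smooth functions of $\nu=\varepsilon^2/(2\pi)$.

In units of $1/(2\pi)$, the integrals of $\psi_0^4$, $\psi_0^2\psi_x^2$,
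$\psi_x^4$ and $\psi_x^2\psi_y^2$ are $1$, $\frac12$, $\frac34$ and $\frac14$.
In the same units, the compression of $\psi_0^2$ to level 2 has eigenvalues
$\frac12,\frac14,\frac14$. Up to $O(\nu^2)$,
\[
\mu_1=1+\nu\big(\beta_{11}+\tfrac12\beta_{12}t^2\big),\qquad
\mu_2=2+\nu\big(\tfrac12\beta_{12}+\tfrac34\beta_{22}t^2\big).
\]

\emph{Regularity.} On real and imaginary parts, $L$ splits into $L_+$ and $L_-$,
where
\[
L_-=\operatorname{diag}\Big(\cH-\mu_j+\sum_l\beta_{jl}\phi_l^2\Big),\qquad
L_+=L_-+2(\beta_{jl}\phi_j\phi_l)_{j,l}.
\]
At $\varepsilon=0$ both have the kernel spanned by $(\psi_0,0)$, $(0,\psi_x)$
and $(0,\psi_y)$. Their first-order matrices in this basis are
\[
L_-:\ \nu\operatorname{diag}\big(0,0,-\tfrac12\beta_{22}t^2\big),\qquad
L_+:\ \nu\begin{pmatrix}2\beta_{11}&\beta_{12}t&0\\
\beta_{12}t&\frac32\beta_{22}t^2&0\\0&0&0\end{pmatrix}.
\]
The upper $2\times2$ block $M_+$ of the last matrix has determinant
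$t^2(3\beta_{11}\beta_{22}-\beta_{12}^2)\ne0$. The only zero modes are therefore
the two phase modes and $z=\pm\varepsilon t(0,\psi_y)+O(\varepsilon^3)$, which
proves (R1). Since $z_j\perp\phi_j$ for each component, $m_0=m=3$. The form $D$
is block diagonal. Its phase block tends to
$2\pi\operatorname{diag}(1,t)M_+^{-1}\operatorname{diag}(1,t)$. Its rotational
entry is
\[
(L_-^{-1}z,z)=\frac{\varepsilon^2t^2}{-\frac12\nu\beta_{22}t^2}
\big(1+O(\varepsilon^2)\big).
\]
This proves \eqref{e:mass} and (R2).

\emph{Stability.} At $\varepsilon=0$, the operator $\cA$ is self-adjoint with
integer eigenvalues, and $R_*=2\sqrt2<3$. By Lemma~\ref{l:radius} and symmetry,
we need only follow the clusters at $0$, $1$ and $2$. The cluster at $0$ has
multiplicity $6=m+m_0$, so it stays at zero. On the eigenspace at $2$, the form
$\sigma$ is positive, so that cluster stays real and definite.

Write $(A_j,B_j)$ for the amplitudes of component $j$. The eigenspace at $1$
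consists of $A_1$ in level 1, $A_2$ in level 2 and $B_2$ in level 0. The form
$\sigma$ is positive on the first five directions and negative on the last. On
the perturbed spectral subspace, $\cA$ is similar to $1+\nu M(t)+O(\nu^2)$,
where $M(t)$ is polynomial in $t$. The integrals above give, in an eigenbasis
with this ordering,
\[
M(0)=\beta_{12}\operatorname{diag}\big(0,0,\ 0,-\tfrac14,-\tfrac14,\ -\tfrac12\big).
\]
The eigenvalue of the negative direction is separated from the others. For small
$t$, and then small $\varepsilon$, the cluster therefore splits into a
one-dimensional spectral subspace with $\sigma<0$ and a five-dimensional one
with $\sigma>0$. Its eigenvalues are real and definite.
\end{proof}

\subsection{The P2 error on a uniform mesh}

Let $p=2$. Divide a square centered at the origin into squares of side $h$, and
cut each along its diagonal of direction $(1,-1)$. The large square is assumed
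to contain the ball $|x|\le c_0\log(1/h)$. The next lemma relies on the classical
supercloseness of quadratic interpolation on uniform meshes \cite{AL}, for which
we include a short argument. A hat denotes the unitary Fourier transform.

\begin{lemma}\label{l:p2}
For real $u,v\in\cE$,
\[
a(u^\perp,v^\perp)=h^4\cQ(u,v)+o(h^4),\qquad
\cQ(u,v)=\frac12\int q(\zeta)\,\hat u\cdot\overline{\hat v}\,d\zeta .
\]
Here $q(\zeta)=q_e(\zeta)-\frac1{240}\zeta_1\zeta_2|\zeta|^4$, where $q_e$ is a
homogeneous polynomial of degree six that is even in each variable and symmetric
under their exchange.
\end{lemma}

\begin{proof}
By polarization, take $u=v$. After a cutoff, whose effect is smaller than every
power of $h$, we may assume that $u$ vanishes near the boundary. Let $\rho$ be
its nodal interpolation error.

For a cubic polynomial, the interpolation error is periodic and is odd under the
point reflection about any node. Indeed, lattice translations and these
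reflections preserve the mesh, and they send the cubic to plus or minus itself,
modulo quadratics. A nodal basis function $N$ is even about its node, so the
gradients of $N$ and of the error are orthogonal. For general $u$, Taylor's
formula then gives
$|(\nabla\rho,\nabla N)|\le Ch^4\max_{\operatorname{supp}N}|\nabla^4u|$.
Summing over the nodes, we obtain $|a(\rho,w)|\le Ch^2\|w\|_0$ for $w\in X_h$.
Take $w=\Pi\rho=\rho-u^\perp$. By \eqref{e:AN}, $\|w\|_0=o(h^2)$, so
$\|w\|^2=a(\rho,w)=o(h^4)$. Hence
\[
\|u^\perp\|^2=\tfrac12\|\nabla\rho\|_0^2+o(h^4).
\]
Taylor's formula on each cell and Parseval's identity give the stated
expression. In it, $q(\zeta)$ is the mean squared gradient of the interpolation
error of $(\zeta_1x+\zeta_2y)^3/6$ on the mesh with $h=1$.

On the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$, this error is
\[
\tfrac16\zeta_1^3f_1+\tfrac12\zeta_1^2\zeta_2f_2
+\tfrac12\zeta_1\zeta_2^2f_3+\tfrac16\zeta_2^3f_4,
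\]
where $f_1=x(x-\frac12)(x-1)$, $f_2=xy(x-\frac12)$, $f_3=xy(y-\frac12)$ and
$f_4=y(y-\frac12)(y-1)$. The integrals $g_{ij}$ of $\nabla f_i\cdot\nabla f_j$
over the triangle satisfy
\[
g_{12}=g_{34}=-\tfrac1{80},\qquad g_{23}=-\tfrac1{120},\qquad g_{14}=0 .
\]
The second triangle of the cell contributes equally. The part of $q$ that is odd
in $\zeta_1$ is therefore
\[
4\Big[\frac{g_{12}}{12}(\zeta_1^5\zeta_2+\zeta_1\zeta_2^5)
+\frac{g_{23}}4\zeta_1^3\zeta_2^3\Big]=-\frac{\zeta_1\zeta_2|\zeta|^4}{240}.
\]
The symmetry of $q_e$ follows from that of the mesh.
\end{proof}

\subsection{A false instability}

\begin{theorem}\label{th:false}
Let $\phi$ be the stable state of Proposition~\ref{p:stripe}, rotated through
the angle $\pi/4$. On every sufficiently fine mesh of the above type, the
unconstrained P2 Galerkin equations have an exact solution $\phi_h$, with
$\phi_h\to\phi$, for which \eqref{e:plain} has eigenvalues $\pm\ii\gamma_h$ with
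\[
\lim_{h\to0}\frac{\gamma_h}{h^2}
=\varepsilon t\,\sqrt{\frac{\beta_{22}}{160\pi}}\;\big(1+O(\varepsilon^2)\big)>0 .
\]
For the same state and the same mesh, all eigenvalues of \eqref{e:disc} are real.
\end{theorem}

\begin{proof}
The last statement follows from Theorem~\ref{th:main}(d).

\emph{The discrete state.} The mesh is invariant under the reflections in both
diagonals. Combine the reflection in the nodal line with a sign change of the
second component. Then both reflections, as well as complex conjugation,
preserve $\phi$, $S$ and $X_h$. Apply Theorem~\ref{th:newton} with
$u^*=\Pi\phi$ and the frame formed by the two phases and the rotation. Each of
the three symmetries maps each $\xi_ju^*$ to $\pm\xi_ju^*$. Conjugation reverses
the phase generators, and the reflections reverse the rotation generator. Local
uniqueness implies that $\phi_h$ has all three symmetries and that $\tau=0$. So
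$\phi_h$ is a real, exact Galerkin solution, and $e\perp Z$ by symmetry.

\emph{Reduction to a scalar equation.} Restrict to the functions that are odd
under both reflections. In this class $L_-$ is invertible, $\ker L_+$ is spanned
by $z$, and the zero eigenvalue of $\cA$ has multiplicity two. The Riesz
projections in the proof of Theorem~\ref{th:plain} commute with the reflections.
Exactly two discrete eigenvalues in this class therefore tend to zero. By the
symmetries of the spectrum they are $\pm\omega_h$, with $\omega_h^2$ real.

Let $L_{\pm,h}$ be the Galerkin operators at $\phi_h$ in this class. By the
argument of Lemma~\ref{l:stab}, $L_{-,h}$ is uniformly invertible, and so is the
form of $L_{+,h}$ on the orthogonal complement of $z$. Eliminating the imaginary
part gives a real $u\neq0$ with
\begin{equation}\label{e:elim}
L_{+,h}u=\omega_h^2L_{-,h}^{-1}u .
\end{equation}
Since $\ell(z,\cdot)=0$, the functional $r_h=\ell_h(\Pi z,\cdot)$ on $X_h$ is
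\[
r_h(w)=-(W(\phi)z^\perp,w)+\big((W(\phi_h)-W(\phi))\Pi z,w\big).
\]
Its norm is $o(h^2)$, by \eqref{e:AN} and Lemma~\ref{l:state}. Write
$u=b\,\Pi z+u'$ with $u'\perp z$. Equation \eqref{e:elim} gives
$\|u'\|\le C|b|(\|r_h\|+|\omega_h|^2)$, so we may take $b=1$. Testing
\eqref{e:elim} with $\Pi z$ now yields
\begin{equation}\label{e:scalar}
\omega_h^2\big(D(z,z)+o(1)\big)=s_h+o(h^4),\qquad s_h=\ell_h(\Pi z,\Pi z).
\end{equation}

\emph{Expansion of $s_h$.} Let $\phi_\theta$ be the state of
Proposition~\ref{p:stripe} rotated through $\theta$. Then
$z=\partial_\theta\phi_\theta$ at $\theta=\pi/4$, and we put
$z'=\partial_\theta^2\phi_\theta$ at the same angle. Differentiating the GP
equation twice gives $Lz'+F'''(\phi)[z,z]=0$. Since $|e|_*$ and $|z^\perp|_*$
are $o(h^2)$,
\[
s_h=\|z^\perp\|^2+\int F'''(\phi)[e,z,z]+o(h^4)
=\|z^\perp\|^2-\ell(e,z')+o(h^4).
\]
The Galerkin equations give $\ell(e,\Pi z')=O(|e|_*^2)=o(h^4)$. Moreover,
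$\ell(e,z'^\perp)=-a(\phi^\perp,z'^\perp)+o(h^4)$, because
$\phi_h\in X_h$. By Lemma~\ref{l:p2},
\[
s_h=h^4\big(\cQ(z,z)+\cQ(\phi,z')\big)+o(h^4)
=\frac{h^4}2\,\frac{d^2}{d\theta^2}\cQ(\phi_\theta,\phi_\theta)
\Big|_{\theta=\pi/4}+o(h^4).
\]
The radial function $\psi_0$ contributes a constant to
$\cQ(\phi_\theta,\phi_\theta)$. The rotated function $\psi_x$ has Fourier density
$\frac2\pi(\zeta_1\cos\theta+\zeta_2\sin\theta)^2e^{-|\zeta|^2}$, against which
$q_e$ also integrates to a constant. Since
$\int\zeta_1^2\zeta_2^2|\zeta|^4e^{-|\zeta|^2}d\zeta=3\pi$, we obtain
\[
\cQ(\phi_\theta,\phi_\theta)=\text{const}-\frac{\varepsilon^2t^2}{80}\sin2\theta
+O(\varepsilon^4).
\]
The left side is a trigonometric polynomial of degree at most six, so the
remainder may be differentiated. Thus
$s_h=h^4\big(\varepsilon^2t^2/40+O(\varepsilon^4)\big)+o(h^4)$. Inserting this
and \eqref{e:mass} in \eqref{e:scalar} gives
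\[
\lim_{h\to0}\frac{\omega_h^2}{h^4}
=-\frac{\beta_{22}\,\varepsilon^2t^2}{160\pi}\big(1+O(\varepsilon^2)\big).
\qedhere
\]
\end{proof}

At the angle $-\pi/4$, the same proof gives a real pair $\pm\omega_h$. The
unconstrained answer thus depends on the orientation of the stripe relative to
the mesh. Deleting the first component shows that the one-component dark-soliton
stripe has the same false pair, although we make no claim about the stability of
that state.

\section{Description of the algorithm}\label{s:alg}

\subsection{Steps}

The input consists of the parameters, a mesh, an initial guess, the integers
$m,m_0$ and a frame.
\begin{enumerate}
\item Solve \eqref{e:newton} by Newton's method, to a residual of order $h^{2p}$.
\item Assemble \eqref{e:matrix} and compute $\kappa_h$. If $\kappa_h=0$, the
discrete spectrum is real and no eigenvalue is needed.
\item Otherwise, compute the eigenvalues in order of increasing modulus until
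the test of Lemma~\ref{l:stop} is met.
\item Return the unstable eigenvalues and the Krein signatures.
\end{enumerate}
By the proof of Theorem~\ref{th:main}, on fine meshes step 3 stops after at most
$\dim\cM$ eigenvalues, where $\cM$ is the spectral subspace of $T$ for
$|\omega|<R$. This number is independent of $h$.

\subsection{Cost}

On fine meshes, factorizations can be avoided by using the disk $|\omega|<R$ in
place of the inertia test. We rely on the standard operator preconditioning
argument \cite{MW}. Let $N_h=\dim X_h$.

\begin{proposition}\label{p:cost}
Assume that a symmetric positive definite preconditioner for $a$ on $X_h$ can be
applied in $O(N_h)$ operations and gives condition number $\chi\le1/h$. Start
from a state and a subspace of dimension $\dim\cM$ that are within a sufficiently
small fixed distance of $\phi$ and $\cM$. Then approximations to all eigenvalues
with $0<|\omega|<R$, satisfying (a), (c) and (d) of Theorem~\ref{th:main}, can be
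computed with $O(\chi N_h\log^2(1/h))$ operations and $O(N_h)$ storage.
\end{proposition}

\begin{proof}
All bordered systems are symmetric, with uniformly bounded operators and
inverses on $X_h\times\R^k$. With a suitably scaled block-diagonal
preconditioner, MINRES solves each to accuracy $h^{2p}$ in $O(\chi\log(1/h))$
iterations. With such solves, $O(\log\log(1/h))$ Newton steps give a discrete
state.

Choose $\rho_1<1/R<\rho_2$ so that $T$ has no spectrum in
$\rho_1\le|\lambda|\le\rho_2$. The resolvents of $T_h$ are uniformly bounded on
the two circles, so
\[
\|T_h^j(I-P_h)\|\le C\rho_1^j,\qquad\|(T_h|_{\cM_h})^{-j}\|\le C\rho_2^{-j}.
\]
Fix $j$ such that the product of these bounds is at most $\frac12$. Represent
the current subspace as the graph of $\Gamma:\cM_h\to\ker P_h$. Applying $T_h^j$
replaces $\Gamma$ by $T_h^j\Gamma(T_h|_{\cM_h})^{-j}$, and so halves its norm.
Applying it inexactly to an orthonormal basis adds $O(h^{2p})$. After
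$O(\log(1/h))$ sweeps, $\|\Gamma\|\le Ch^{2p}$. The Hermitian pencil
$(\bA_h,\bB_h)$ restricted to this subspace is then an $O(h^{2p})$ perturbation
of its restriction to $\cM_h$. The arguments for (a), (c) and (d) apply to it.
\end{proof}

For nested meshes, one computation on a fixed, sufficiently fine mesh supplies
the starting data.

\section{Summary and conclusions}\label{s:end}

We have added at most $2\dim G$ linear constraints to the finite-element method
of \cite{SJCD}. For regular states with any number of components, the resulting
method converges at the rate $h^{2p}$ for semisimple eigenvalues and for cluster
means. This estimate includes the errors due to the discrete state, the
truncated domain and the broken symmetry. Away from Krein collisions, the number
of unstable modes is exact on every sufficiently fine mesh, and a number of
eigenvalues independent of the mesh suffices to determine it. The unconstrained
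P2 method, by contrast, can assign a growth rate of order $h^2$ to a stable
state. This does not put in doubt the nonzero eigenvalues reported in
\cite{SJCD}; Theorem~\ref{th:plain} supports their computation. It shows that
small growth rates near the origin cannot be taken at face value.

The analysis has limits. The constants deteriorate near points where (R1) or
(R2) fails. At a Krein collision we obtain the error bound of
Theorem~\ref{th:main}(a), but not the exact count. The threshold $h_0$ is not
explicit, so the stopping test certifies the discrete spectrum on a given mesh,
and the exact spectrum only for $h<h_0$. A computable bound for $h_0$, and an
implementation of the bordered systems in a parallel code, are natural next
steps.

\end{document}
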